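# THE GLUON IN A VACUUM OF FLUCTUATING TOPOLOGY, TO ALL ORDERS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kharzeev and Levin proposed that a gluon dressed by Veneziano's ghost loses its pole and has a finite range. Their argument is a one-loop estimate that violates BRST symmetry. We couple a Gaussian ghost to the linearized gluon through the Chern–Simons current and prove bounds on the sum of all ghost exchanges, at every coupling. For the gauge-invariant coupling, a nonzero topological susceptibility removes the pole, and the propagator behaves as $1/(p^2\sqrt{\ln(\Lambda/p)})$. For the ghost and gauge used by Kharzeev and Levin, the gluon acquires a mass and its field decays exponentially. In neither case does the propagator have Gribov's zero at $p=0$.

## 1. The glost and the white noise of topology

In 1979, Veneziano [1] observed that a nonzero topological susceptibility $\chi$ requires a massless ghost pole in the correlator of the topological current $K_\mu$. Kharzeev and Levin [2,3] proposed that this ghost also confines gluons. They inferred a ghost–gluon vertex by matching a gluon loop to the pole, and estimated one self-energy diagram in Feynman gauge. The resulting "glost" has Gribov's propagator [4],

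$$D(p)=\frac{1}{p^2+\chi/p^2}.\tag{1}$$

They concluded that the gluon pole disappears, that gluons have a finite range, and that color is screened.

Dudal and Guimaraes [5] showed that (1) violates BRST symmetry, because it also dresses the longitudinal gluon. They exhibited another vertex that reproduces $\chi$ and leaves the Landau-gauge propagator unchanged. Whether the ghost can alter the infrared gluon in a gauge-invariant way was left open. Later work [6] went in the opposite direction, estimating $\chi$ from a given propagator. We know of no treatment of the ghost-dressed gluon beyond one loop.

Here we give such a treatment for the local vertex defined by $K_\mu$. We work in Euclidean space and represent the ghost by a real Gaussian field with covariance

$$\langle a_\mu a_\nu\rangle(q)=\chi f(|q|)\frac{T_{\mu\nu}}{q^2},\qquad T_{\mu\nu}=\frac{q_\mu q_\nu}{q^2}\quad\text{or}\quad\delta_{\mu\nu}.\tag{2}$$

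We call these the *longitudinal* ghost, considered in [5], and the *isotropic* ghost, used in [2,3]. The form factor obeys $0\le f\le1$ and vanishes above a cutoff $\Lambda$. The standard choice is $f=1$ below $\Lambda$. For either ghost, $\partial\cdot a$ is then the white noise of topological charge described in [3].

The interaction is $iM^{-2}a_\mu K_\mu$, where $M$ is a mass scale. As in the self-energy calculations of [2,3,5], we omit gluon self-interactions and keep the ghost propagator fixed. Each color component then has the action

$$S=\int d^4x\Big[\frac14F_{\mu\nu}^2+\frac{(\partial\cdot A)^2}{2\xi}+\frac i2\varepsilon_{\mu\nu\alpha\beta}\,b_\mu A_\nu\partial_\alpha A_\beta\Big],\tag{3}$$

where $b=\alpha_sa/2\pi M^2$ has covariance

$$\langle b_\mu b_\nu\rangle(q)=8\pi^2\kappa f(|q|)\frac{T_{\mu\nu}}{q^2},\qquad\kappa=\Big(\frac{\alpha_s}{2\pi}\Big)^2\frac{\chi}{8\pi^2M^4}.\tag{4}$$

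The dressed propagator is the inverse kernel of (3), averaged over $b$. It contains every diagram in which ghost lines begin and end on the gluon line, including all crossed diagrams. We prove four statements about it.

**I. The pole disappears gauge-invariantly.** For the longitudinal ghost, the longitudinal gluon propagator remains $\xi/p^2$, and the transverse one, $D$, is independent of $\xi$. Define

$$\lambda(k)=\sqrt{1+v(k)},\qquad v(k)=\kappa\int_k^\infty f(u)\frac{du}u.\tag{5}$$

Then, for every $f$ and every $p\neq0$,

$$\begin{aligned}\big|\ln\big[p^2D(p)\lambda(|p|)\big]\big|&\le4\sqrt\kappa&&\text{for all }\kappa,\\ \big|p^2D(p)\lambda(|p|)-1\big|&\le15\kappa&&\text{for }\kappa\le1.\end{aligned}\tag{6}$$

For the standard $f$ and $|p|<\Lambda$, we have $\lambda^2=1+\kappa\ln(\Lambda/|p|)$. The errors in (6) do not grow with this logarithm.

**II. The isotropic ghost generates a mass.** Take the standard $f$ and $\xi=1$. For small $\kappa$, both the transverse and the longitudinal propagator satisfy, uniformly in $p$,

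$$D(p)=\frac{1+O\big(\sqrt{\kappa\ln(1/\kappa)}\big)}{p^2+m^2},\qquad m^2=\frac3{16}\kappa\Lambda^2.\tag{7}$$

For every $\kappa>0$, $(p^2+m^2)D(p)$ lies between two positive constants depending only on $\kappa$.

**III. The range is then finite.** In the setting of II, for every $\kappa>0$ there is a nonrandom $m_*>0$ with the following property. In almost every ghost background, the field of any source $J$ supported in a unit cube at the origin obeys

$$\int e^{2m_*|x|}|\partial A|^2\,d^4x\le C(b)\int|J|^2\,d^4x.\tag{8}$$

Here $A$ vanishes on the boundary of a large box, and $C(b)<\infty$ does not depend on the box.

**IV. Gribov's zero does not occur.** In Feynman gauge, every centered Gaussian ghost with Euclidean-invariant covariance and finite variance gives

$$D(p)\ge\frac1{p^2+\frac94\langle b^2\rangle}.\tag{9}$$

These are statements about the model (3), which we do not derive from QCD. The vertex of [2,3] is nonlocal, so (9) shows that (1) depends on that choice.

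The square root in (5) has a simple origin. For the longitudinal ghost, $b_\mu=\partial_\mu\theta$, and the interaction is a random $\theta$ term. A constant $\theta$ has no effect, so ghosts softer than the gluon nearly decouple. A shell of harder ghosts with variance $dv$ raises the dielectric constant $\lambda$ by $dv/2\lambda$, which integrates to (5).

The same mechanism enhances diffusion in a two-dimensional random incompressible flow, with the stream function in the role of $\theta$. There the $\sqrt{\ln}$ law was predicted in [7]. It was proved up to double logarithms in [8], with a relative error corresponding to $O(\sqrt\kappa)$ in [9], and with its exact asymptotic constant in [10]. Those theorems concern a scalar equation and do not cover (3), but they are the closest mathematical precedents for I. We borrow the Fock-space setting of [8] and the idea of a recursive approximate solution [9,11].

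## 2. Veneziano's ghost and the disappearance of the gluon pole

Let us first define the sum of the diagrams. In Feynman gauge the kernel of (3) is $-\partial^2+iV$, with the symmetric operator

$$(VA)_\nu=\tfrac12\varepsilon_{\mu\nu\alpha\beta}\big[b_\mu\partial_\alpha A_\beta+\partial_\alpha(b_\mu A_\beta)\big].\tag{10}$$

Expand the response to a plane wave of momentum $p$ in Wick products of the ghost. A state is then a function $\psi(\sigma)\in\mathbb C^4$ of a finite set $\sigma$ of $n$ ghost momenta. The gluon carries the momentum $P=P_\sigma=p+\sum_{q\in\sigma}q$. The squared norm is $\int d\sigma\,|\psi|^2$, where

$$\int d\sigma=\sum_n\frac1{n!}\int\prod_{j=1}^n\nu(dq_j),\qquad\nu(dq)=\kappa f(|q|)\frac{d|q|}{|q|}\,d\hat q,$$

and $d\hat q$ is the normalized measure on the sphere. We will use the identity

$$\int d\sigma\sum_{q\in\sigma}F(\sigma\setminus q,q)=\int d\sigma\int\nu(dq)\,F(\sigma,q).\tag{11}$$

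The operator $V$ adds or removes one ghost. Addition takes $P$ to $P'=P+q$ with the polarization matrix

$$\tfrac i2\varepsilon_{\mu\nu\alpha\beta}\,\hat b_\mu(P+P')_\alpha,\tag{12}$$

and removal is its adjoint. For the longitudinal ghost, $\hat b=iq$. An isotropic ghost carries an extra index, and $\hat b$ is $|q|$ times the corresponding basis vector.

Introduce an infrared regulator $\eta>0$ and set $\Gamma_\eta=(P^2+\eta)^{-1/2}V(P^2+\eta)^{-1/2}$. By (12), $\|\Gamma_\eta\psi\|\le C_\eta\|(n+1)^{1/2}\psi\|$. States with bounded $n$ are therefore analytic vectors, and $\Gamma_\eta$ is essentially self-adjoint by Nelson's theorem [12].

Let $e$ be the state with no ghosts and a real unit polarization, transverse or longitudinal. Since $(-1)^n$ anticommutes with $\Gamma_\eta$,

$$Z_\eta\equiv(p^2+\eta)D_\eta=\langle e,(1+i\Gamma_\eta)^{-1}e\rangle=\langle e,(1+\Gamma_\eta^2)^{-1}e\rangle.\tag{13}$$

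The expansion of (13) in $\kappa$ is the series of diagrams. We write $Z=p^2D$ for any limit point as $\eta\to0$; our bounds hold for all of them. Since $\Gamma_\eta$ scales as $\sqrt\kappa$, the spectral theorem gives

$$\frac{\kappa_0}\kappa Z(\kappa_0)\le Z(\kappa)\le Z(\kappa_0)\qquad(\kappa\ge\kappa_0).\tag{14}$$

We need two angular averages. Let $\vartheta$ be the angle between $P$ and $q$. Let $q_>$ be the larger of their lengths, and $x\le1$ the ratio of the lengths. Then $(P+q)^{-2}=q_>^{-2}\sum_l(-x)^lU_l(\cos\vartheta)$, where the Chebyshev polynomials $U_l$ are orthonormal for $d\hat q$. Since $\sin^2\vartheta=\frac34U_0-\frac14U_2$,

$$\int\frac{d\hat q}{(P+q)^2}=\frac1{q_>^2},\qquad\int\frac{d\hat q\,\sin^2\vartheta}{(P+q)^2}=\frac{3-x^2}{4q_>^2}.\tag{15}$$

Statement IV already follows. Write $\Gamma$ for the kernel at $\eta=0$. Jensen's inequality in (13) gives $Z\ge(1+\|\Gamma e\|^2)^{-1}$. For $P=p+q$, the vertex (12) has norm at most $|\hat b|(|P|+|q|/2)$. Hence (15) gives $p^2\|\Gamma e\|^2\le\frac94\langle b^2\rangle$, for any invariant ghost spectrum. This is (9).

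*Approximate solutions.* Suppose that $\psi(\emptyset)=Z_0e$, and that both $(n+1)^{1/2}(1+|P|^{-1})\psi$ and the residual

$$r=(1+i\Gamma)\psi-e$$

have finite norm. Put $\psi'=(-1)^n\psi$. We claim that

$$|Z-Z_0|\le\sqrt Z\,\|r\|,\qquad|Z-Z_0|\le|\langle\psi',r\rangle|+\|r\|^2.\tag{16}$$

Let $\zeta=|P|/\sqrt{P^2+\eta}$, so that $\Gamma_\eta=\zeta\Gamma\zeta$. The state $\psi_\eta=\psi/\zeta$ is in the domain of $\Gamma_\eta$, and

$$(1+i\Gamma_\eta)\psi_\eta=\zeta(e+r)+(\zeta^{-1}-\zeta)\psi\equiv e+r_\eta.$$

Since $\zeta^{-1}-\zeta\le\sqrt\eta/|P|$, we have $\psi_\eta\to\psi$ and $r_\eta\to r$. With $G=(1+i\Gamma_\eta)^{-1}$,

$$\langle e,\psi_\eta\rangle-Z_\eta=\langle G^\dagger e,r_\eta\rangle.$$

The first inequality follows from $\|G^\dagger e\|^2=Z_\eta$. The second follows from $G^\dagger e=\psi_\eta'-G^\dagger r_\eta'$ and $\|G\|\le1$. Because $2\sinh(y/2)\ge y$ for $y\ge0$, the first also implies

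$$|\ln(Z/Z_0)|\le\|r\|/\sqrt{Z_0}.\tag{17}$$

*The longitudinal ghost.* For $\hat b=iq$, the vertex of $\Gamma$ is

$$\gamma(P',P)_{\nu\beta}=-\varepsilon_{\mu\nu\alpha\beta}\hat P'_\mu\hat P_\alpha,\qquad\gamma(P,P')=\gamma(P',P)^T.$$

It annihilates longitudinal polarizations on both sides, which proves the assertions about $\xi$ in I. From now on in this section $e$ is transverse.

The matrix $\gamma^T\gamma$ is $\sin^2\angle(P,P')$ times the projector orthogonal to $P$ and $P'$. In particular,

$$\|\gamma(P+q,P)\|\le\min\Big(1,\frac{|q|}{|P|},\frac{|q|}{|P+q|}\Big).\tag{18}$$

By rotational symmetry, $\int d\hat q\,\gamma^T\gamma$ acts on polarizations transverse to $P$ as a number $h$. Taking the trace and using (15), we find $h=(q^2/q_>^2)(\frac12-\frac{x^2}6)$. Therefore

$$0\le\tfrac12-h\le\min\Big(\frac12,\frac{P^2}{6q^2}\Big)\le\frac{|P|}{\sqrt{12}\,|q|}.\tag{19}$$

For $|q|<|P|$, the bound by $P^2/6q^2$ is equivalent to $(1-x^2)^3\ge0$.

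Let $k=k(\sigma)$ be the largest of $|p|$ and the lengths of the momenta in $\sigma$. We take a trial state in which each new ghost is harder than all the earlier ones:

$$\psi(\emptyset)=\frac e{\lambda(|p|)},\qquad\psi(\sigma\cup q)=-\frac i{\lambda(|q|)}\gamma(P_\sigma+q,P_\sigma)\psi(\sigma)\quad\text{for }|q|>k(\sigma).\tag{20}$$

We set $\psi=0$ if any ghost has $|q|<|p|$. Thus $Z_0=1/\lambda(|p|)$. The ordering is that of Muraki's monotone Fock space [13].

Split $\Gamma=\Gamma_{\rm hard}+S_++S_-$, where $S_+$ adds a ghost with $|q|<k$ and $S_-=S_+^\dagger$ removes one. By (20), hard addition contributes $-\lambda(k)\psi(\sigma)$ to $(i\Gamma\psi)(\sigma)$ when $\sigma\neq\emptyset$. Hard removal contributes $\psi(\sigma)\int_{|q|>k}\nu(dq)\,h/\lambda(|q|)$. The function (5) satisfies

$$\int_{|q|>k}\frac{\nu(dq)}{2\lambda(|q|)}=\lambda(k)-1,$$

so the large terms cancel. The exact residual is

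$$r=-\Delta\psi+iS_+\psi+iS_-\psi,\qquad0\le\Delta=\int_{|q|>k}\nu(dq)\frac{\frac12-h}{\lambda(|q|)}\le\frac{\kappa|P|}{\sqrt{12}\,k}.\tag{21}$$

To estimate it, integrate $|\psi|^2$ over the ghost directions, starting from the hardest. By (19), each ghost gives at most a factor $1/2\lambda^2$. The measure $\nu/2\lambda^2$ on $|q|>|p|$ has total mass $\ln\lambda(|p|)$. Let $\mathbf E$ denote expectation in the Poisson process with this intensity. For any function $\Phi\ge0$ of the ghost lengths,

$$\int d\sigma\,|\psi|^2\Phi\le Z_0\,\mathbf E\Phi,\qquad\int d\sigma\,|\psi|^2\frac{k^2}{P^2}\Phi\le2Z_0\,\mathbf E\Phi.\tag{22}$$

In the second bound, the hardest ghost is integrated using $\|\gamma\|\le1$ and (15), which costs the factor 2. These bounds give $\|\psi\|^2\le Z_0$ and the integrability of $\psi$ required for (16).

Put $s(\sigma)=\sum_{q\in\sigma,\,|q|<k}|q|$ and $X=s/k$. Given $k$, the softer lengths form a Poisson process of intensity at most $\kappa\,du/2u$. Hence

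$$\mathbf EX\le\kappa/2,\qquad\mathbf EX^2\le(\kappa+\kappa^2)/4.$$

Assume for now that $\kappa\le1$. Since $|P|\le k(2+X)$,

$$\|\Delta\psi\|^2\le\frac{\kappa^2}{12}Z_0\,\mathbf E(2+X)^2\le\kappa^2Z_0.$$

For soft addition, (18) and the Cauchy–Schwarz inequality give

$$|S_+\psi(\sigma)|^2\le s(\sigma)\sum_{q\in\sigma,\,|q|<k}|q|\,\frac{|\psi(\sigma\setminus q)|^2}{P_{\sigma\setminus q}^2}.$$

Now $\int_{|q|<k}\nu\,|q|\le\kappa k$ and $\int_{|q|<k}\nu\,q^2\le\kappa k^2/2$. Using (11) and (22),

$$\|S_+\psi\|^2\le\kappa\int d\sigma\,|\psi|^2\frac{k^2}{P^2}\Big(X+\frac12\Big)\le\kappa(1+\kappa)Z_0.$$

For soft removal, the same steps give

$$|S_-\psi(\sigma)|^2\le\kappa k\int_{|q|<k}\nu(dq)\,|q|\,\frac{|\psi(\sigma\cup q)|^2}{P_{\sigma\cup q}^2},$$

$$\|S_-\psi\|^2\le\kappa\int d\sigma\,|\psi|^2\frac{k^2}{P^2}X\le\kappa^2Z_0.$$

Altogether $\|r\|^2\le(2+\sqrt2)^2\kappa Z_0\le12\kappa Z_0$. Since $\langle\psi',S_+\psi\rangle=\langle S_-\psi',\psi\rangle$, we also have $|\langle\psi',r\rangle|\le3\kappa Z_0$. Equations (16) and (17) now give both lines of (6) for $\kappa\le1$.

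For $\kappa>1$, use (14) with $\kappa_0=1$. In passing from 1 to $\kappa$, $\lambda$ grows by a factor between 1 and $\sqrt\kappa$. Thus $|\ln(Z\lambda)|\le4+\ln\kappa\le4\sqrt\kappa$. This completes the proof of I.

The result gives an exact criterion: the residue $p^2D(p)$ tends to zero if and only if $\int_0f(u)\,du/u$ diverges. For $f$ Hölder continuous at the origin, **the massless pole is absent precisely when the susceptibility at zero momentum, $\chi f(0)$, is nonzero.** If the topological charge is screened, so that $f(u)\propto u^2$, the $1/p^2$ singularity survives.

## 3. The curl of the ghost and the range of the gluon

The isotropic ghost has a curl, and so acts even on a constant gauge field. With $P=p+q$, the one-loop self-energy from (12) is

$$\Sigma=p^2\|\Gamma e\|^2=\frac\kappa{2\pi^2}\int_{|q|<\Lambda}\frac{d^4q}{q^2}\,\frac{|(p+P)\wedge e|^2}{2P^2}.\tag{23}$$

At $p=0$ the integral equals $m^2$. The vector $(p+P)/|P|$ differs from $\hat q$ by at most $3|p|/|P|$. By (15),

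$$|\Sigma-m^2|\le C\kappa\Lambda|p|\le C\sqrt\kappa\,(p^2+m^2).$$

Take $\kappa$ small, and split $\Sigma=\Sigma_<+\Sigma_>$ at $|P|=m$. Let $I$ be the integral for $\Sigma_>$ with an additional factor $P^{-2}$. The integrand of (23) is at most $C\kappa(P^{-2}+q^{-2})$. Integrals of products of radially decreasing functions are largest when their centers coincide. Hence, for all $p$ and all unit $e$,

$$\Sigma\le Cm^2,\qquad\Sigma_<\le C\kappa m^2,\qquad I\le C\kappa\ln(1/\kappa).\tag{24}$$

Choose the trial state

$$\psi=Z_0(e-i\phi),\qquad\phi=\mathbf 1_{|P|>m}\Gamma e,\qquad Z_0=\frac{p^2}{p^2+\Sigma_>}.$$

By rotational symmetry about $p$, the zero-ghost part of $\Gamma\phi$ is $e\,\Sigma_>/p^2$. The residual is therefore $r=Z_0(i\mathbf 1_{|P|\le m}\Gamma e+\Gamma_+\phi)$, where $\Gamma_+$ adds a ghost. Symmetrizing two ghosts costs a factor 2, so the first bound in (24) gives

$$\|\Gamma_+\phi\|^2\le Cm^2\big\||P|^{-1}\phi\big\|^2=Cm^2I/p^2.$$

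Since $p^2+\Sigma_>=(p^2+m^2)(1+O(\sqrt\kappa))$, we obtain $\|r\|^2\le C\kappa\ln(1/\kappa)Z_0$. Equation (17) gives (7), and (14) extends the two-sided bound to every $\kappa$. This proves II.

A bound at real momenta does not imply exponential decay, so III needs a separate argument. We use Agmon's weighted energy estimate [14] with a random distance, as was done for positive potentials in [15,16]. Our operator has no positive potential, and the curl of $b$ has to take its place.

Tile space with closed unit cubes $B$, and let $J$ be supported in $B_0$. In any finite box made of these cubes, $(-\partial^2+iV)A=J$ has a unique solution vanishing on the boundary, by the Lax–Milgram theorem. Let $\|\cdot\|_{-1,B}$ be the norm dual to $H^1_0(B)$. From (10),

$$\|Vu\|_{-1,B}\le C\sup_B|b|\;\|u\|_{H^1(B)}.\tag{25}$$

For a constant vector $c$ we have $(Vc)_\nu=\frac12\varepsilon_{\mu\nu\alpha\beta}(\partial_\alpha b_\mu)c_\beta$. Define

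$$\tau_B=\min\Big\{\inf_{|c|=1}\|Vc\|_{-1,B},\ \big(1+\sup_B|b|\big)^{-1}\Big\},$$

and call $B$ *good* at threshold $t\le1$ if $\tau_B\ge t$. By (25), $\tau_B$ is a Lipschitz function of $b$ in the supremum norm.

On a good cube $B\neq B_0$, let $c$ be the mean of $A$. The field equation, (25) and Poincaré's inequality give

$$t|c|\le\|\partial^2A\|_{-1,B}+\|V(A-c)\|_{-1,B}\le Ct^{-1}\|\partial A\|_{L^2(B)}.$$

Consequently

$$\|A\|_{L^2(B)}\le Ct^{-2}\|\partial A\|_{L^2(B)}.\tag{26}$$

Let $\rho(x)$ be the infimum, over paths from $B_0$ to $x$, of the length spent in good cubes. It is 1-Lipschitz, vanishes on $B_0$, and is constant inside each bad cube. Test the field equation with $e^{2\omega\rho}A$, where $0<\omega\le1$, and take the real part. Since $V$ is symmetric, it enters only through its commutator with the weight:

$$\int e^{2\omega\rho}|\partial A|^2\le|\langle A,J\rangle|+C\omega\sum_{B\neq B_0\ \rm good}\int_Be^{2\omega\rho}\big(|A||\partial A|+t^{-1}|A|^2\big).$$

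Take $\omega$ to be a small multiple of $t^5$. By (26), the last term is at most half of the left side. Sobolev's inequality gives $|\langle A,J\rangle|\le C\|J\|\|\partial A\|$. Thus

$$\int e^{2\omega\rho}|\partial A|^2\le C\|J\|^2.\tag{27}$$

It remains to show that $\rho$ grows linearly for some nonrandom $t$.

*Bad cubes are rare.* We claim that

$$\Pr(\tau_B<t)=O(t^N)\quad\text{for every }N.\tag{28}$$

Since $V$ is real, it suffices to consider real unit $c$. For a unit $c'\perp c$, the Gaussian field $c'\cdot Vc$ has spectral density proportional to $|q\wedge c\wedge c'|^2/q^2$. This is positive almost everywhere in $|q|<\Lambda$. Integrate the field against $N+6$ linearly independent test functions supported in $B$. Their Fourier transforms are analytic, so the resulting Gaussian vector is nondegenerate. By compactness this holds uniformly in $c,c'$, and therefore

$$\Pr(\|Vc\|_{-1,B}<2t)\le C_Nt^{N+6}.$$

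When $\sup_B|b|\le1/t$, (25) lets us replace the sphere of $c$ by a net of $O(t^{-6})$ points. The complementary event has a Gaussian tail. This proves (28).

*Bad cubes are sparse on all scales.* The ghost has long-range correlations, so we lower the threshold slightly at each scale, as in the sprinkling method of [17]. Write each component of $b$ as $g*W$, with $W$ a white noise and $\hat g\propto\mathbf 1_{|q|<\Lambda}/|q|$. Define $b^L$ by smoothly cutting off $g$ at radius $L$. Values of $b^L$ on sets more than $2L$ apart are independent.

The function $\hat g$, multiplied by any polynomial, belongs to $H^{1/4}$. Hence $b-b^L$ and its derivatives have variance $O(L^{-1/2})$. By Sobolev embedding and Gaussian moment bounds, $|b-b^L|\le L^{-1/8}$ throughout a given ball of radius $L^2$, except with probability at most $L^{-60}$, once $L$ is large.

Take $L_0$ large, and put

$$L_{j+1}=L_j^{3/2},\qquad t_0=L_0^{-1/10},\qquad t_{j+1}=t_j-C_1L_j^{-1/8},$$

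where $C_1$ is twice the Lipschitz constant of $\tau_B$. Then $t_j\ge t_0/2$ for all $j$. At a given threshold, call a site $x\in\mathbb Z^4$ *0-bad* if a bad cube lies within distance $L_0$ of it. Call it *$(j+1)$-bad* if two $j$-bad sites, more than $10L_j$ apart, lie within $3L_{j+1}$ of it. Whether $x$ is $j$-bad depends only on $b$ within $4L_j$ of $x$.

Let $\pi_j$ be the probability that a site is $j$-bad at threshold $t_j$. By (28), $\pi_0\le L_0^{-30}$. Replace $b$ by $b^{L_j}$, use independence, and change back. This gives

$$\pi_{j+1}\le CL_{j+1}^8\big[(\pi_j+L_j^{-60})^2+L_j^{-60}\big].$$

By induction, $\pi_j\le L_j^{-30}$. Fix $t=t_0/2$. The Borel–Cantelli lemma shows that, almost surely, no site within $L_{j+2}$ of the origin is $j$-bad once $j$ is large.

*Sparse bad cubes give no shortcut.* Consider a path whose endpoints are a distance $d\ge L_j$ apart, and which has no $j$-bad site within distance 1. We claim that it spends a length at least $c_jd$ in good cubes, where

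$$c_0=1,\qquad c_{j+1}=c_j(1-24L_j/L_{j+1}).$$

This is clear for $j=0$. At level $j+1$, choose $w\in[L_{j+1},2L_{j+1}]$ with $d/w$ an integer. Cut the path each time it reaches distance $w$ from the preceding cut. There are at least $d/w$ complete pieces.

For each piece, the unit neighborhoods of the $j$-bad sites that it approaches lie in one ball of diameter $22L_j$. Delete the part between the first and last visits to this ball. Discard either remaining part if its endpoints are closer than $L_j$. The endpoint distances that remain add up to at least $w-24L_j$, and the induction hypothesis applies. This proves the claim.

For large $L_0$ the $c_j$ decrease to some $c_\infty>0$. Given a distant $x$, choose $j$ with $L_j\le|x|/2<L_{j+1}$. Apply the claim to any path from $B_0$ to $x$, stopped at distance $|x|/2$ from its start. We get $\rho(x)\ge c_\infty|x|/2$. Together with (27), this proves (8) with $m_*=\omega c_\infty/2$.

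## 4. Color screening and the infrared coupling

The conclusions drawn in [2,3] thus have different standing. The loss of the pole is gauge invariant and holds at every coupling. The finite range also holds at every coupling for their ghost and gauge. However, it comes from the curl of the ghost, which is the part of (3) that breaks gauge invariance and does not contribute to $\chi$. When the curl is removed, (6) shows that $D$ is unbounded, so the averaged propagator cannot decay exponentially.

Color screening survives in the gauge-invariant model, where the effective charge $\alpha_sp^2D(p)$ vanishes as $1/\sqrt{\ln(\Lambda/p)}$. We can restore the gluon self-interactions at lowest order. This last step is ordinary perturbation theory and is not a proof.

Put $y=2\pi/\alpha_s$ and $\delta=\chi/8\pi^2M^4$. Invariance under constant shifts of $\theta$ protects $\delta$ from renormalization. Equation (5) says that the ghost increases $y^2$ by $\delta$ per unit of $\ln(1/p)$. Adding the usual one-loop term gives, for $p<\Lambda$,

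$$\frac{dy}{d\ln p}=\frac{11N_c}3-\frac\delta{2y}.$$

This flow has an infrared attractive fixed point at $\alpha_s^*=44\pi N_c/3\delta$. For $\delta\gg N_c^2$ the omitted terms are relatively small, as at the Banks–Zaks fixed point [18]. The ghost would then freeze the coupling, as suggested in [2,3], at a value inversely proportional to $\chi$.

Several questions remain. We have not shown that $p^2D\lambda$ tends to exactly 1 at fixed $\kappa$, although the scalar result [10] suggests that it does. The bounds do not include the back-reaction of gluons on the ghost. They also say nothing about an area law for quarks, which would require going beyond the linearized action (3).
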